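\documentclass[reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\newcommand{\del}{\operatorname{\partial Orb}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bL}{\breve{\Lambda}}
\newcommand{\mbF}{\mathbb{F}}
\newcommand{\mbZ}{\mathbb{Z}}
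\newcommand{\mbX}{\mathbb{X}}
\newcommand{\mbY}{\mathbb{Y}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcZ}{\mathcal{Z}}

\begin{document}

\title[Arithmetic transfer in degree four]{A short proof of arithmetic transfer\\ for division algebras of degree four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the arithmetic transfer theorem of Li and Mihatsch for the division algebras of invariant $1/4$ and $3/4$. It applies over every non-archimedean local field. We show that the intersection locus is the zero scheme of a period, and we obtain the analytic side from one identity on the Bruhat--Tits tree.
\end{abstract}

\maketitle
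\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $F$ be a non-archimedean local field with uniformizer $\pi$ and residue cardinality $q$, and let $E/F$ be unramified quadratic. A central simple $F$-algebra $D\supset E$ of degree $2n$ and the centralizer $C$ of $E$ give rise to Rapoport--Zink spaces $\mcM_C\subset\mcM_D$ of dimensions $n$ and $2n$. The arithmetic transfer conjecture of Li and Mihatsch \cite[Conjecture 1.5]{LM} expresses the intersection numbers of $\mcM_C$ with its translates as derivatives of Guo--Jacquet orbital integrals on $GL_{2n}(F)$. For split $D$, this is the setting of the linear arithmetic fundamental lemma of Q.~Li \cite{Li}, to which Hultberg and Mihatsch \cite{HM} reduced the case of invariant $1/2$. The main theorem of \cite{LM} settles the division algebras of degree $4$. We know of no other proof of that theorem.

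\subsection{Invariant $1/4$ and $3/4$}
Let $D$ be a division algebra of Hasse invariant $\lambda\in\{1/4,3/4\}$. The remaining notation is recalled in \S\ref{s:setting}.

\begin{thm}\label{thm:main}
Put $f'_{\mathrm{corr}}=-4q\log(q)f'_\Par$ if $\lambda=1/4$, and $f'_{\mathrm{corr}}=0$ if $\lambda=3/4$. Every regular semi-simple $\gamma\in GL_4(F)$ satisfies
\[
\del(\gamma,f'_D)+\Orb(\gamma,f'_{\mathrm{corr}})=
\begin{cases}2\Int(g)\log(q)&\text{if $\gamma$ matches some $g\in G_b$,}\\ 0&\text{otherwise.}\end{cases}
\]
\end{thm}

This is \cite[Theorems 1.6 and 9.1]{LM}. We include the case $\operatorname{char}F>0$, $\lambda=3/4$, whose proof was not completed there.

\subsection{Key Aspects}
The proof in \cite[\S\S5--13]{LM} uses a Levi reduction and a germ expansion on the analytic side. On the geometric side it uses a classification of multiplicity functions and Drinfeld's description of $\mcM_D$ for $\lambda=1/4$. For $\lambda=3/4$ it also needs Cartier module and display computations at several types of points. We replace all of these by the following arguments.

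\smallskip\noindent(1) The intersection $\mcM_C\cap g\mcM_C$ is the locus $\mcZ(y)$ where a quasi-endomorphism $y$ is integral. At each of its points, the defining ideal satisfies
\begin{equation}\label{eq:intro}
I(\pi y)=\pi I(y).
\end{equation}
We prove this without knowing $I(y)$. The reason this is possible is that \emph{every} ideal $I$ on a semi-stable surface satisfies $I^4\cap(\pi)\subseteq\pi I^2$.

\smallskip\noindent(2) By \eqref{eq:intro} we may replace $y$ by $\pi^2y$, and then Grothendieck--Messing theory applies. So $\mcZ(y)$ is the zero scheme of a section of the normal bundle, which we read off from the period map. This gives one pair of equations for each $\lambda$, valid at all points (Theorem \ref{thm:equations}). The intersection numbers follow without listing the embedded components for $\lambda=3/4$.

\smallskip\noindent(3) Two balls in a tree meet in a ball. This shows directly, for all orbits and all $s$, that the Iwahori orbital integral is a multiple of the parahoric one plus an Euler characteristic term (Proposition \ref{prop:Iw}).

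\subsection{Earlier Work}
From \cite{LM} we use only the foundations needed to state the theorem, and we prove everything else that we need from there. Several steps are nevertheless due to Li and Mihatsch. These are the lattice form of the orbital integrals, the passage from $g$ to $y$ and $w$, the description of $\mcZ(y)(\mbF)$, formula \eqref{eq:tor}, and the idea of comparing the two invariants. They also found \eqref{eq:intro}. In \cite[\S13.5]{LM} it is deduced from a congruence like Lemma \ref{lem:congruence}, Nakayama's lemma, and their previously computed list of ideals. We reverse this order.

The separation of a cycle on the Drinfeld half plane into a divisor and embedded points goes back to Kudla and Rapoport \cite{KR}. Terstiege \cite{Ter} applied Grothendieck--Messing theory to cycles of semi-linear endomorphisms on it. Proposition \ref{prop:Par} is not new: it is an instance of the base change fundamental lemma for $GL_2$ \cite{Lan}, and amounts to the case $n=2$ of \cite[Theorem A]{HM}. We include a short proof. The Euler characteristic in (3) is the one familiar from Kottwitz's Euler--Poincar\'e functions \cite{Kot88}.

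\subsection{Layout of the paper}
Definitions are in \S\ref{s:setting}, and \S\ref{s:lattices} contains the facts on trees that both sides use. We treat the orbital integrals in \S\ref{s:orb}, the intersection locus in \S\ref{s:locus}, and the intersection numbers in \S\ref{s:numbers}.

\section{Setting}\label{s:setting}

Let $\breve F\supset E$ be the completed maximal unramified extension of $F$, with residue field $\mbF$, Frobenius $\sigma$ and valuation $\val$. Each orbit below comes with a quadratic \'etale $F$-algebra $L$. We fix a decomposition $L^\times=\Gamma\times O_L^\times$ and put
\[
\delta=0,\ 1,\ 2\qquad\text{if $L$ is split, ramified, inert, respectively.}
\]

\subsection{Orbital Integrals}
Let $H'=GL_2(F)\times GL_2(F)\subset GL_4(F)$. An element $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of $GL_4(F)$ is regular semi-simple if its four blocks are invertible and the characteristic polynomial $\Inv(\gamma)$ of $a^{-1}bd^{-1}c$ is separable. Within its $H'$-double coset we may take $\gamma=\left(\begin{smallmatrix}1&1\\x&1\end{smallmatrix}\right)$, where $x$ has characteristic polynomial $\Inv(\gamma)$. Put
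\[
L=F[x],\qquad r=\val\det x,\qquad r^+=\max(r,0).
\]
The stabilizer of $\gamma$ in $H'\times H'$ is $L^\times$. Give maximal compact subgroups volume $1$ and set
\[
\Orb(\gamma,f',s)=\int_{L^\times\backslash(H'\times H')}(f'\,\Omega_s)(h_1^{-1}\gamma h_2)\,dh_1dh_2,\qquad
\Omega_s\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)=(-1)^{\val\det(cd^{-1})}|\det(b^{-1}c)|^s.
\]
Its value and derivative at $s=0$ are $\Orb(\gamma,f')$ and $\del(\gamma,f')$.

A hereditary order $\mathfrak A\subset M_2(F)$ with radical $\mathfrak P$ defines the group $\left(\begin{smallmatrix}\mathfrak A^\times&\mathfrak P\\ \mathfrak A&\mathfrak A^\times\end{smallmatrix}\right)$. Consider its indicator function divided by $\operatorname{vol}(\mathfrak A^\times)^4$. This is $f'_\Par$ for $\mathfrak A=M_2(O_F)$, and $f'_\Iw$ for the order of matrices that are lower triangular modulo $\pi$. The function $f'_D$ is an $H'$-translate of $f'_\Iw$ with
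\begin{equation}\label{eq:fD}
\Orb(\gamma,f'_D,s)=q^{-s}\Orb(\gamma,f'_\Iw,s).
\end{equation}

\subsection{Intersection Numbers}
Put $\eps=-1$ if $\lambda=1/4$ and $\eps=1$ if $\lambda=3/4$. Let $F_4\subset\breve F$ be the subfield of degree $4$ over $F$. Then
\[
D=F_4[\Pi],\quad \Pi^4=\pi,\quad \Pi^{-1}a\Pi=\sigma^\eps(a),\qquad C=F_4[\varpi],\quad\varpi=\Pi^2.
\]
An $O_{\breve F}$-module with $O_{F_4}$-action is $\mbZ/4$-graded, with $a$ acting by $\sigma^{-i}(a)$ in degree $i$. The operator $\varpi$ has degree $2$.

A special $O_C$-module is a strict formal $O_F$-module $Y$ of height $8$ with $O_C$-action such that $\Lie Y=\mcL_0\oplus\mcL_2$, for line bundles $\mcL_i$ in degree $i$. A special $O_D$-module has height $16$, and its Lie algebra has a line bundle in each degree. Fix a special $O_C$-module $\mbY$ over $\mbF$; it is unique up to isogeny \cite[Lemma 3.60]{RZ}. Put $\mbX=O_D\otimes_{O_C}\mbY$. The formal schemes $\mcM_C$ and $\mcM_D$ over $O_{\breve F}$ classify special modules with a quasi-isogeny $\rho$ modulo $\pi$ from $\mbY$, resp.\ $\mbX$. They are regular of dimensions $2$ and $4$, and $Y\mapsto O_D\otimes_{O_C}Y$ is a closed immersion; see \cite[Chapter 3]{RZ} and \cite[\S4]{LM}. The groups $H_b\cong GL_2(E)$ and $G_b\supset H_b$ of self-quasi-isogenies of the special modules $\mbY$ and $\mbX$ act by $\rho\mapsto\rho g$.

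Write $g\in G_b$ as $g_++g_-$, with $g_+$ linear and $g_-$ conjugate linear for the action of $E$ through $\mbY$. It is regular semi-simple if $g_+$ and $g_-$ are invertible and, for $z=g_+^{-1}g_-$, the characteristic polynomial $\Inv(g)$ of $z^2\in H_b$ is separable. It matches $\gamma$ if $\Inv(g)=\Inv(\gamma)$. We put $L=F[z^2]$, $r=\val N_{L/F}(z^2)$ and
\[
\Int(g)=\chi\big(\Gamma\backslash\mcM_D,\ \mcO_{\Gamma\backslash\mcM_C}\otimes^{\mathbb L}\mcO_{\Gamma\backslash g\mcM_C}\big).
\]
As $H_b$ preserves $\mcM_C$, we may and do assume that $g=1+z$.

\subsection{Grothendieck--Messing Theory}
Let $R$ be a $\pi$-adically complete noetherian $O_{\breve F}$-algebra. A strict formal $O_F$-module $Y$ of finite height over $R$ has a Hodge sequence $0\to\Fil\to\mcD\to\Lie\to0$ of finite projective modules. It is functorial and compatible with base change, and the rank of $\mcD$ is the height. We use the following standard facts.
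\begin{itemize}
\item[(G1)] For a finite $R$-module $Q$, the deformations of $Y$ to the square-zero extension $R\oplus Q$ are classified by $\Hom_R(\Fil,\Lie\otimes Q)$, functorially in $Q$. An endomorphism of $Y$ lifts to a deformation if and only if it commutes with the classifying map.
\item[(G2)] If $R$ is $\pi$-torsion free, then $\mcD$ is functorial in $Y\bmod\pi$. For $R=O_{\breve F}$, it is the covariant Dieudonn\'e module $(M,V)$ of the special fiber, and $\Fil$ lifts $VM/\pi M$.
\item[(G3)] Let $R$ be $\pi$-torsion free and complete local, and let $f$ be an endomorphism of $Y\bmod\pi^2$. The locus over which $f$ lifts is the zero scheme of $\Fil\to\mcD\xrightarrow{f}\mcD\to\Lie$.
\end{itemize}
For $p$-adic $F$, see \cite[\S3]{ACZ} and \cite[Annexe B]{Far}.

\begin{rmk}
For $F=\mbF_q(\!(\pi)\!)$, the deformation theory for square-zero thickenings is in \cite[\S\S8--9]{HS}. It gives (G1), and (G2) and (G3) follow by the usual limit, cf.\ \cite{GL}. Indeed, $Y$ corresponds to a finite projective $R[\![t]\!]$-module $\mathsf M$ with a map $\phi\colon\sigma^*\mathsf M\to\mathsf M$ whose cokernel is killed by $t-\pi$, and $\mcD$ is dual to $\sigma^*\mathsf M/(t-\pi)$. Given a homomorphism $f$ modulo $J\subseteq(\pi)$, lift it to a linear map $f_0$ and put $f_{k+1}=\phi\,\sigma^*(f_k)\,\phi^{-1}$. The entries of $\sigma^*(f_k-f_{k-1})$ have numerator in $J^{q^k}[\![t]\!]$ and denominator $(t-\pi^q)\cdots(t-\pi^{q^k})$. At $t=\pi$ they lie in $\pi^{-k}J^{q^k}$. So $\sigma^*f_k|_{t=\pi}$ converges, and the same estimate shows that the limit does not depend on $f_0$. This gives (G2); for its second part, compare $\mathsf M$ in the same way with the constant extension of its special fiber. Now let $J\subseteq(\pi^2)$ define the lifting locus of $f$. The limit is congruent to $\sigma^*f_0$ modulo $\pi J$. So the square-zero theory for $R/\pi J\to R/J$ gives (G3) modulo $\pi J$, and Nakayama's lemma gives (G3).
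\end{rmk}

\section{Lattices}\label{s:lattices}

Let $K$ be $F$ or $E$, with residue cardinality $q_K$. Let $W$ be a two-dimensional $K$-vector space with Bruhat--Tits tree $\mcB$. We write $[A:B]\in\mbZ$ for the relative length of two lattices. A \emph{chain} is a decreasing sequence $A_\bullet=(A_i)_{i\in\mbZ}$ of lattices with $[A_i:A_{i+1}]=1$ and $A_{i+2}=\pi A_i$. We place a chain at the midpoint of its edge in $\mcB$, and put $[A_\bullet:B_\bullet]=[A_0:B_0]$. For two lattices, and also for two chains,
\begin{equation}\label{eq:inclusion}
B\subseteq A\iff\dist(A,B)\le[A:B].
\end{equation}
For lattices this follows from elementary divisors, which also give $\dist(A,B)\equiv[A:B]\bmod2$. For chains it follows because $\max_i\dist(A_i,B_i)$ exceeds $\dist(A_\bullet,B_\bullet)$ by $0$ or $1$, and has the parity of $[A_\bullet:B_\bullet]$.

Let $w$ be an automorphism of $W$ of one of two kinds. Either $K=F$, $w$ is linear with separable characteristic polynomial, and $L=F[w]$. Or $K=E$, $w$ is conjugate linear, $w^2$ has separable characteristic polynomial, and $L=F[w^2]$. In both cases $w$ is an isometry of $\mcB$ that commutes with $L^\times$. Put $\val\det w=[\Lambda:w\Lambda]$ and
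\begin{equation}\label{eq:n}
n(\Lambda)=\max\{k\mid w\Lambda\subseteq\pi^k\Lambda\}=\tfrac12\big(\val\det w-\dist(\Lambda,w\Lambda)\big).
\end{equation}
This function changes by at most $1$ along an edge. Let $\mcT_k\subseteq\mcB$ be the subgraph spanned by the vertices with $n\ge k$. Put $\mcG_k=\Gamma\backslash(\mcT_k\times\mbZ)$, where $\Gamma$ acts on $\mbZ$ through $\val\det$. Let $\nu(w)$ and $\mu(w)$ be the numbers of $\Gamma$-orbits of $w$-stable lattices and of $w$-stable chains. Note that $\nu(w)>0$ if and only if $w$ is integral over $O_F$.

\begin{lem}\label{lem:euler}
Every non-empty $\mcG_k$ is a finite graph of Euler characteristic $\delta$. The graph $\mcG_0$ has $2\nu(w)$ vertices and $\mu(w)$ edges. If $w$ is integral, then
\[
2\nu(w)-\mu(w)=\delta\qquad\text{and}\qquad\nu(\pi w)=q_K\,\nu(w)+\delta.
\]
\end{lem}

\begin{proof}
An isometry of a tree moves a point by a constant plus twice its distance to the fixed set or axis \cite[I.6.4]{Ser}. So a non-empty $\mcT_k$ is a tree, and $\mcT_{k-1}$ arises from it by adding all neighbors.

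A ray in $\mcT_k$ is moved a bounded distance, so it ends in a $w$-stable line of $W$. If $L$ is a field, there is no such line and $\mcT_k$ is finite. Then $\mcG_k$ consists of $[\mbZ:\val\det\Gamma]=\delta$ copies of $\mcT_k$. If $L$ is split, the only stable lines are the two eigenlines of $L$. The kernel of $\val\det$ on $\Gamma$ translates the apartment between them. So $\mcG_k$ is finite and homotopy equivalent to a circle.

Fix a reference lattice. A chain is the same as an edge together with an index. A lattice is the same as a vertex together with an index of prescribed parity. This gives the numbers of vertices and edges, and hence the first formula. Finally, the lattices with $n=-1$ are the unstable index one sublattices of stable lattices, and each arises from only one stable lattice. So $\nu(\pi w)-\nu(w)=(q_K+1)\nu(w)-\mu(w)$, which gives the second formula.
\end{proof}

\section{Orbital integrals for $GL_4$}\label{s:orb}

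Let $\gamma=\left(\begin{smallmatrix}1&1\\x&1\end{smallmatrix}\right)$ be regular semi-simple. A \emph{twisted root} of a generator $x'\in L^\times$ of $L$ is a conjugate linear automorphism $w$ of $E^2$ such that $w^2$ has the characteristic polynomial of $x'$. Identifying $E^2$ with $E\otimes_FL$, we see that $w$ exists if and only if $x'$ is a norm from $E\otimes_FL$. Thus:
\begin{equation}\label{eq:norm}
\begin{gathered}
\text{$x'$ has a twisted root if and only if $\val\det x'$ is even and,}\\
\text{in case $L$ is split, both eigenvalues of $x'$ have even valuation.}
\end{gathered}
\end{equation}
The two results of this section are the following.

\begin{prop}\label{prop:Iw}
For all $s\in\mathbb C$,
\[
\Orb(\gamma,f'_\Iw,s)=2q(1-q^{-2s})\Orb(\gamma,f'_\Par,s)+\delta\sum_{k=1}^{r}(-1)^{r-k}q^{(2k-r)s}.
\]
\end{prop}

\begin{prop}\label{prop:Par}
If $x/\pi$ has a twisted root $w$, then $\Orb(\gamma,f'_\Par)=\nu(w)$. Otherwise $\Orb(\gamma,f'_\Par)=0$.
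\end{prop}

The sum $\sum_{k=1}^r(-1)^{r-k}(2k-r-1)$ equals $r^+$ for even $r$ and $0$ for odd $r$. So Proposition \ref{prop:Iw} and \eqref{eq:fD} give
\begin{equation}\label{eq:derivative}
\frac{\del(\gamma,f'_D)}{\log q}=4q\Orb(\gamma,f'_\Par)+\begin{cases}\delta r^+&\text{if $r$ is even,}\\0&\text{if $r$ is odd.}\end{cases}
\end{equation}

\subsection{Lattice Counts}
Let $h_1=(a',b')$ and $h_2=(a,b)$. Then $h_1^{-1}\gamma h_2$ lies in the group attached to $\mathfrak A$ if and only if
\[
a'\in a\mathfrak A^\times,\qquad b'\in b\mathfrak A^\times,\qquad a^{-1}b\in\mathfrak P,\qquad b^{-1}xa\in\mathfrak A.
\]
In that case $\Omega_s(h_1^{-1}\gamma h_2)=(-1)^{r-k}q^{(2k-r)s}$ with $k=\val\det(a^{-1}b)$. Cosets of $\mathfrak A^\times$ are lattices, resp.\ chains, in $F^2$. Hence
\begin{equation}\label{eq:expansion}
\Orb(\gamma,f'_\Par,s)=\sum_k(-1)^{r-k}q^{(2k-r)s}P_k,\qquad
\Orb(\gamma,f'_\Iw,s)=\sum_k(-1)^{r-k}q^{(2k-r)s}I_k.
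\end{equation}
Here $P_k$ and $I_k$ count the $\Gamma$-orbits of pairs of lattices, resp.\ chains, with $[A:B]=k$ and
\[
\pi A\supseteq B\supseteq xA,\qquad\text{resp.}\qquad A_{\bullet+1}\supseteq B_\bullet\supseteq xA_\bullet.
\]
So $P_k=0$ unless $2\le k\le r$, and $I_k=0$ unless $1\le k\le r$. Put $\nu_i=\nu(\pi^{-i}x)$, which is zero for $2i>r$. Let $\mu_i$ be the number of $\Gamma$-orbits of chains with $xA_\bullet\subseteq A_{\bullet+i}$.

\begin{lem}\label{lem:balls}
We have
\[
P_k=\sum_{i=0}^{\min(k-2,\,r-k)}q^i\nu_{i+1},\qquad I_k=\sum_{i=0}^{2\min(k-1,\,r-k)}q^{\lceil i/2\rceil}\mu_{i+1}.
\]
\end{lem}

\begin{proof}
Fix $A$, and put $j=k-2$ for lattices and $j=k-1$ for chains. By \eqref{eq:inclusion}, $B$ ranges over the intersection of the balls of radius $j$ about $A$ and of radius $r-k$ about $xA$. In a tree, this intersection is a ball of radius
\[
\varrho=\min\big(j,\ r-k,\ \tfrac12(j+r-k-\dist(A,xA))\big),
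\]
and is empty if $\varrho<0$. For lattices, the center is a vertex, and we count the vertices whose distance from it is at most $\varrho$ and congruent to $\varrho$ modulo $2$. There are $\sum_{i=0}^\varrho q^i$ of them. For chains, the center is a midpoint if $\varrho\in\mbZ$ and a vertex otherwise, and we count all midpoints in the ball. There are $\sum_{i=0}^{2\varrho}q^{\lceil i/2\rceil}$ of them. By \eqref{eq:inclusion}, the third entry of the minimum is at least $i$ for a lattice $A$ if and only if $xA\subseteq\pi^{i+1}A$. It is at least $i/2$ for a chain if and only if $xA_\bullet\subseteq A_{\bullet+i+1}$. Now sum over $A$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:Iw}}
We first claim that
\begin{equation}\label{eq:local}
\mu_{2i}+\mu_{2i+1}=2\nu_i+2q\,\nu_{i+1}\qquad\text{for }2i<r.
\end{equation}
Let $A$ be stable under $\pi^{-i}x$. The induced endomorphism $\bar x$ of $A/\pi A$ is singular because $2i<r$. The contribution of $A_0=A$ to the left side is the number of $\bar x$-stable lines plus the number of lines between $\operatorname{im}\bar x$ and $\ker\bar x$. This is $2(q+1)$ if $\bar x=0$. It is $1+1$ if $\bar x\ne0$ is nilpotent, and $2+0$ otherwise. This proves \eqref{eq:local}.

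Let $1\le k\le r$ and $m=\min(k-1,r-k)$, so that $2m<r$. Lemma \ref{lem:balls} and \eqref{eq:local} give
\[
I_k+\mu_0=\sum_{i=0}^mq^i(\mu_{2i}+\mu_{2i+1})=2\nu_0+2q\Big(\sum_{i=0}^{m-1}q^i\nu_{i+1}+\sum_{i=0}^{m}q^i\nu_{i+1}\Big).
\]
The bracket is $P_k+P_{k+1}$. Indeed, the upper limits for $P_k$ and $P_{k+1}$ are $m-1$ and $m$ in some order, unless $r=2m+1$. In that case both are $m-1$, but $\nu_{m+1}=0$. Moreover $2\nu_0-\mu_0=\delta$. This is Lemma \ref{lem:euler} if $x$ is integral. If not, then $L$ is split because $r>0$, and both sides vanish. Thus
\[
I_k=2q(P_k+P_{k+1})+\delta\qquad(1\le k\le r).
\]
Substituting this in \eqref{eq:expansion} proves the proposition.\qed

\subsection{Proof of Proposition \ref{prop:Par}}
By Lemma \ref{lem:balls}, $\Orb(\gamma,f'_\Par)=\sum_{i\ge0}q^i\nu_{i+1}\sum_{k=i+2}^{r-i}(-1)^{r-k}$. This vanishes for odd $r$, as it should by \eqref{eq:norm}. For even $r$ and $x'=x/\pi$, it equals
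\[
\Sigma(x')=\sum_{i\ge0}(-q)^i\,\nu(\pi^{-i}x').
\]
We have $\Sigma(x')=0$ if $x'$ is not integral. Lemma \ref{lem:euler} gives
\begin{equation}\label{eq:recursion}
\Sigma(x')=q^2\,\Sigma(x'/\pi^2)+\delta\qquad\text{if }x'\in\pi O_L.
\end{equation}
If $x'$ has no twisted root, then $L$ is split and both eigenvalues have odd valuation. So $\delta=0$, and iterating \eqref{eq:recursion} gives $\Sigma(x')=0$.

Now let $w$ be a twisted root of $x'$, which we may assume to be integral. If $x'\in\pi^2O_L$, then $\nu(w)=q^2\nu(w/\pi)+\delta$ by Lemma \ref{lem:euler}. By \eqref{eq:recursion}, we may therefore assume $x'\in O_L\setminus\pi^2O_L$. By \eqref{eq:norm}, three cases remain.

\smallskip\noindent(1) \emph{$x'$ is a unit.} We use Galois descent, as in \cite{Kot86}. The norm from $(O_E\otimes O_F[x'])^\times$ to $O_F[x']^\times$ is surjective because $E/F$ is unramified. Dividing $w$ by an element of norm $x'$ gives a conjugate linear involution $\tau$ that commutes with $x'=w^2$ and satisfies $O_E[w]=O_E[\tau,x']$. So $w$-stable lattices correspond to $x'$-stable lattices in the fixed space of $\tau$, and $\nu(w)=\nu(x')=\Sigma(x')$.

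\smallskip\noindent(2) \emph{$L$ is split and exactly one eigenvalue is a unit.} Then $O_F[x']=O_L$. On both sides, the stable lattices are the sums of lattices in the two eigenlines. So $\nu(w)=1=\Sigma(x')$.

\smallskip\noindent(3) \emph{$L$ is a field and $x'\in\pi O_L^\times$.} Then $\Sigma(x')=\delta$ by \eqref{eq:recursion}. Here $w$ is topologically nilpotent with $\val\det w=1$. So the only stable index one sublattice of a stable $\Lambda$ is $w\Lambda$. Thus $\mu(w)=\nu(w)$, and $\nu(w)=\delta$ by Lemma \ref{lem:euler}.\qed

\section{Intersection Locus}\label{s:locus}

\subsection{Simplified Formulation}
Write $\mbX=\mbY\oplus\Pi\mbY$. The $D$-linear, $E$-conjugate linear quasi-endomorphisms of $\mbX$ are the maps
\[
z(d\otimes m)=d\Pi\otimes ym,
\]
where $y$ is a quasi-endomorphism of $\mbY$ that commutes with $\varpi$ and has degree $\eps$. We have $z^2=\varpi y^2$. Let $\mcZ(y)\subseteq\mcM_C$ be the closed formal subscheme on which $y$ is an endomorphism \cite[Proposition 2.9]{RZ}. It is also the locus in $\mcM_C$ on which $z$ is an endomorphism.

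\begin{lem}\label{lem:Zy}
For $g=1+z$ we have $\mcM_C\cap g\mcM_C=\mcZ(y)$, and $g$ acts trivially on this formal scheme.
\end{lem}

\begin{proof}
If $\mcZ(y)\neq\emptyset$, then $z$ is topologically nilpotent because $z^4=\pi y^4$. So $g$ is an automorphism of $X=O_D\otimes_{O_C}Y$ over $\mcZ(y)$. Hence $g$ acts trivially on $\mcZ(y)$, and $\mcZ(y)\subseteq g\mcM_C$.

Conversely, write $O_E=O_F[\zeta]$. Over $\mcM_C\cap g\mcM_C$, both $\zeta\in H_b$ and $g^{-1}\zeta g$ are endomorphisms of $X$ that act on $\Lie X$ by the scalar $\zeta$. We have
\[
g^{-1}\zeta g-\zeta=t\,(\bar\zeta-\zeta),\qquad t=z(1+z)^{-1},
\]
and $\bar\zeta-\zeta$ is a unit. So $t$ is an endomorphism that kills $\Lie X$. At a closed point this says $tM\subseteq VM$, so $t$ is topologically nilpotent. Then $z=t(1-t)^{-1}\in O_F[t]$ is an endomorphism.
\end{proof}

\subsection{Drinfeld's Theorem}
Let $N=\bigoplus_{i\in\mbZ/4}N_i$ be the isocrystal of $\mbY$. Its Verschiebung $V$ is $\sigma^{-1}$-linear of degree $1$. The fixed space $W$ of $\varpi V^{-2}$ on $N_0$ is a two-dimensional $E$-vector space with $W\otimes_E\breve F=N_0$, and $H_b=GL_E(W)$. The rule
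\[
w=V^{-\eps}y|_W
\]
is a bijection from the maps $y$ above to the conjugate linear endomorphisms of $W$. Since $V^2=\varpi$ on $W$,
\begin{equation}\label{eq:w2}
w^2=z^2\quad\text{if }\lambda=1/4,\qquad\qquad w^2=z^2/\pi\quad\text{if }\lambda=3/4.
\end{equation}
We use the notation of \S\ref{s:lattices} for this $w$.

Drinfeld's theorem \cite{Dr76} (see also \cite{BC,Gen} and \cite[Theorem 3.72]{RZ}) gives an $H_b$-equivariant isomorphism $\mcM_C\cong\breve\Omega\times\mbZ$. Here $\breve\Omega$ is the formal half plane of $W$ over $O_{\breve F}$, and $H_b$ acts on $\mbZ$ through $\val\det$. (We turn right actions into left actions by inversion.) We need the following parts of this description.

The special fiber of $\breve\Omega$ is reduced with dual graph $\mcB$. Its component $P_\Lambda$ is the projective line of lines $\ell\subset\Lambda\otimes_{O_E}\mbF$, and its nodes are the $q^2+1$ rational lines. Put $\bL=\Lambda\otimes_{O_E}O_{\breve F}$ and let $\bL_\ell\subset\bL$ be the preimage of $\ell$. Up to a power of $\varpi$, the Dieudonn\'e lattice of the point $\ell$ is
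\begin{equation}\label{eq:M}
M_0\oplus M_1\oplus M_2\oplus M_3=\bL\oplus V\bL\oplus V^{-2}\bL_\ell\oplus V^{-1}\bL_\ell.
\end{equation}
The generic fiber parametrizes the line quotients $\varphi$ of $W$ that kill no non-zero vector of $W$. The edge joining $\Lambda=\langle e_1,e_2\rangle$ and $\Lambda'=\langle\pi e_1,e_2\rangle$ has the chart
\[
U=\Spf O_{\breve F}\big\langle u,v,(1-u^{q^2-1})^{-1},(1-v^{q^2-1})^{-1}\big\rangle/(uv-\pi),\qquad u=\varphi(e_2)/\varphi(e_1).
\]
On $U$ we have $P_\Lambda=\{v=0\}$, with $\ell=\langle e_2-ue_1\rangle$, and $P_{\Lambda'}=\{u=0\}$.

By (G2), the universal object has $\mcD[1/\pi]=N\otimes\mcO[1/\pi]$. The resulting quotient $N_0\otimes\mcO[1/\pi]\to\mcL_0[1/\pi]$ is $\varphi$. This is well known \cite[Chapter 5]{RZ}, and is forced by equivariance. Indeed, the quotient defines an $SL_2(E)$-equivariant analytic map $\wp$ from the generic fiber to $\mathbb P^1$. For a point $\xi$, the identity $\wp(h\xi)=h\wp(\xi)$ extends from the $E$-points of a small polydisc about $1\in SL_2$ to the whole polydisc. So a neighborhood of $1$ in the Borel subgroup fixing $\xi$ also fixes $\wp(\xi)$, and $\wp(\xi)=\xi$.

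\subsection{The Equations}
Write $we_1=ae_1+be_2$ and $we_2=\pi ce_1+de_2$ with $a,b,c,d\in E$. Put
\begin{equation}\label{eq:ab}
\alpha=\frac{\varphi(we_1)}{\varphi(e_1)}=a+bu,\qquad\beta=\frac{\varphi(we_2)}{\varphi(e_2)}=d+cv.
\end{equation}
Replacing $(e_1,e_2)$ by $(e_2,\pi e_1)$ exchanges the two components of $U$, exchanges $u$ with $v$, and exchanges $\alpha$ with $\beta$. Both functions have order at least $n(\Lambda)$ along $P_\Lambda$, and at least $n(\Lambda')$ along $P_{\Lambda'}$. Let $\mcM(w)\subseteq\mcM_C$ be the complement of all components with $n<0$. Then $\alpha$ and $\beta$ are regular on $U\cap\mcM(w)$.

\begin{thm}\label{thm:equations}
We have $\mcZ(y)\subseteq\mcM(w)$. On $U\cap\mcM(w)$, the ideal of $\mcZ(y)$ is
\[
(\alpha,\ \beta)\quad\text{if }\lambda=1/4,\qquad\qquad(v\alpha-v^q\beta,\ \ u\beta-u^q\alpha)\quad\text{if }\lambda=3/4.
\]
\end{thm}

The proof takes up the rest of this section.

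\begin{lem}\label{lem:points}
Theorem \ref{thm:equations} holds on $\mbF$-points. Moreover, $P_\Lambda\subseteq\mcZ(y)$ if $n(\Lambda)\ge1$.
\end{lem}

\begin{proof}
Extend $w$ to the $\sigma^\eps$-linear map $V^{-\eps}y$ on $N_0$. In \eqref{eq:M} we have $M_1=VM_0$ and $M_3=VM_2$. So $yM\subseteq M$ if and only if $yM_0\subseteq M_\eps$ and $yM_2\subseteq M_{2+\eps}$. As $V^4\bL=\pi\bL$, this reads
\[
w\bL\subseteq\bL_\ell,\quad w\bL_\ell\subseteq\pi\bL\quad(\eps=-1),\qquad\qquad w\bL\subseteq\bL,\quad w\bL_\ell\subseteq\bL_\ell\quad(\eps=1).
\]
In both cases $n(\Lambda)\ge0$ is necessary and $n(\Lambda)\ge1$ is sufficient. It remains to compare with the equations at a point of $P_\Lambda\cap U\cap\mcM(w)$.

At the node, $a,b,c,d$ are integral and $\bL_\ell$ is spanned by $\Lambda'$. The condition is $a\equiv d\equiv0$ for $\eps=-1$, and it always holds for $\eps=1$. The equations say the same. At any other point, $\ell$ contains no non-zero rational vector. For $\eps=-1$, the condition and the equations then both say $w\Lambda\subseteq\pi\Lambda$. For $\eps=1$, the first equation holds since $v=0$. The second says $\varphi(w(e_2-ue_1))=0$, that is, $w\ell\subseteq\ell$.
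\end{proof}

\subsection{Multiplication by $\pi$}
Let $R$ be the complete local ring of $\mcM_C$ at a point of $\mcZ(y)(\mbF)$. Let $I(y)\subset R$ be the ideal of $\mcZ(y)$.

\begin{prop}\label{prop:scaling}
We have $I(\pi y)=\pi I(y)$.
\end{prop}

We need two lemmas.

\begin{lem}\label{lem:congruence}
With $I=I(y)$, we have $I(\pi y)+I^4=\pi I+I^4$.
\end{lem}

\begin{proof}
This can be checked modulo powers of the maximal ideal, so we replace $R$ by an artinian quotient. The ring $O_E$ acts on $\Lie Y$ by scalars. Averaging over the $(q^2-1)$-st roots of unity $\zeta\in O_E$, we find coordinates $T=(T_1,T_2)$ on $Y$ with $[\zeta](T)=\zeta T$. The group law and the series $[a]$, for $a\in O_F$, commute with all $[\zeta]$. So their terms have degrees $\equiv1\bmod q^2-1$, and they equal $T+T'$ and $aT$ up to terms of degree at least $4$. Thus, on points with coordinates in $I/I^4$, the module structure of $Y$ is the additive one.

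For a pair $h$ of power series in $T$ without constant term, put
\[
\partial h=\Big(h(T+_YT')-_Yh(T)-_Yh(T'),\ \ \big(h([a]T)-_Y[a]h(T)\big)_{a\in O_F}\Big).
\]
Then $h$ is an endomorphism if and only if $\partial h=0$. For a finite $R$-module $Q$, consider the families of this shape that have coefficients in $Q^{\oplus 2}$, have no terms of degree $\le1$, and are factor sets for an extension of $O_F$-modules of $Y$ by the additive module $Q^{\oplus 2}$. Let $H^2(Q)$ be the group of these families modulo coboundaries. Adding a factor set to the group law and to the series $[a]$ identifies $H^2(Q)$ with the set of deformations of $Y$ to $R\oplus Q$, as in \cite{LT} and \cite[\S4]{Dr74}. By (G1), there is a bijection $H^2(Q)\cong Q^{\oplus12}$ that is functorial in $Q$.

Let $\tilde y$ be a pair of power series over $R$ that lifts the endomorphism $y$ of $Y\bmod I$. Then $\partial\tilde y$ defines a class in $H^2(I/I^4)$, with coordinates $o_1,\dots,o_{12}\in I/I^4$. Let $I^4\subseteq J\subseteq I$. The lifts of $y$ to power series over $R/J$ are the $\tilde y+_Yh$, where $h$ has coefficients in $I/J$. We have $\partial(\tilde y+_Yh)=\partial\tilde y+\partial h$. So $y$ lifts to an endomorphism over $R/J$ if and only if all $o_i$ lie in $J$. Likewise, $[\pi]\circ\tilde y$ lifts $\pi y$, and $\partial([\pi]\circ\tilde y)=[\pi](\partial\tilde y)=\pi\,\partial\tilde y$ modulo $I^4$. So $\pi y$ lifts if and only if all $\pi o_i$ lie in $J$. Hence $I=(o_i)_i+I^4$ and $I(\pi y)+I^4=(\pi o_i)_i+I^4$.
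\end{proof}

\begin{lem}\label{lem:algebra}
Every ideal $I\subseteq R$ satisfies $I^4\cap(\pi)\subseteq\pi I^2$.
\end{lem}

\begin{proof}
Let $t\in R$ be such that $R/t$ is a discrete valuation ring. We claim that $I^k\cap(t)\subseteq tI^{k-1}$ for $k\geq 1$. This is clear if $I\subseteq(t)$. Otherwise choose $f\in I$ that generates $I$ modulo $t$. Then $I=(f)+(I\cap(t))$, so $I^k\subseteq(f^k)+tI^{k-1}$. If $hf^k\in(t)$, then $h\in(t)$ and $hf^k\in tI^{k-1}$. This proves the claim.

At a smooth point, take $t=\pi$. At a node, an element of $I^4\cap(uv)$ has the form $uh$ with $h\in I^3\cap(v)\subseteq vI^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:scaling}]
By Lemma \ref{lem:points}, every component $P_\Lambda$ through the point has $n(\Lambda)\ge0$, and therefore lies in $\mcZ(\pi y)$. The special fiber is reduced, so $I(\pi y)\subseteq(\pi)$. Intersect the identity of Lemma \ref{lem:congruence} with $(\pi)$. By Lemma \ref{lem:algebra}, we obtain
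\[
I(\pi y)\subseteq\pi I\subseteq I(\pi y)+\pi I^2.
\]
Nakayama's lemma finishes the proof.
\end{proof}

\subsection{Normal Bundle}
Let $\mcN^\eps$ be the sheaf on $\mcM_C$ of maps $\Fil\to\Lie$ that have degree $\eps$ and commute with $\varpi$. As $\Lie$ lies in even degrees, these are maps $\mcD_1\oplus\mcD_3\to\mcL_0\oplus\mcL_2$. The quasi-endomorphism $y$ acts on $\mcD[1/\pi]$ and defines the \emph{period}
\[
s(y)=\big[\Fil\to\mcD[1/\pi]\xrightarrow{\,y\,}\mcD[1/\pi]\to\Lie[1/\pi]\big],
\]
a global section of $\mcN^\eps[1/\pi]$. A section $f$ of $\mcN^\eps[1/\pi]$ is freely determined by its restriction to $N_{-\eps}$. So on $U$ it has the coordinates
\[
\alpha(f)=f(V^{-\eps}e_1)/\varphi(e_1),\qquad\beta(f)=f(V^{-\eps}e_2)/\varphi(e_2).
\]
For $f=s(y)$ these are the functions \eqref{eq:ab}.

\begin{prop}\label{prop:normal}
\textup{(1)} The sheaf $\mcN^\eps$ is the normal bundle of $\mcM_C$ in $\mcM_D$.

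\noindent\textup{(2)} On $U$, the functions $(\alpha,\beta)$ trivialize $\mcN^-$, and the functions $(v\alpha-v^q\beta,\ u\beta-u^q\alpha)$ trivialize $\mcN^+$.

\noindent\textup{(3)} The degree of $\det\mcN^\eps$ on each $P_\Lambda$ is $2-(q^2+1)$.
\end{prop}

\begin{proof}
(1) By \eqref{eq:M}, each $M_i/\varpi M_{i-2}$ has length one. By Nakayama's lemma, $\mcD_1\oplus\mcD_3$ locally has a basis $d_1,d_3,\varpi d_1,\varpi d_3$ with $d_i\in\mcD_i$. So $f\mapsto(f(d_1),f(d_3))$ shows that $\mcN^\eps$ is a subbundle of $\mathcal Hom(\Fil,\Lie)$ of rank two, compatible with base change. By (G1), the first order deformations of $X=O_D\otimes_{O_C}Y$ with its $O_D$-action are classified by
\[
\mathcal Hom_{O_D}(\Fil X,\Lie X)=\mathcal Hom_{O_C}(\Fil,\Lie\oplus\Pi\Lie)=\mathcal Hom_{O_C}(\Fil,\Lie)\oplus\mcN^\eps.
\]
This gives a map from $\mcN^\eps$ to the normal bundle. It is injective on each fiber, because vectors tangent to $\mcM_C$ lie in the first summand. Both bundles have rank two, so it is an isomorphism.

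(2) The special fiber is reduced, and its smooth points lift to $O_{\breve F}$. So a section of $\mcO[1/\pi]$ is regular as soon as its values at all $O_{\breve F}$-points are integral. We apply this to the matrix of the proposed trivialization and to its inverse. It then suffices to prove the claim at an $O_{\breve F}$-point of $U$.

By symmetry we may assume that $u$ is a unit there. By (G2), $\mcD$ is the Dieudonn\'e lattice $M$. Multiplying $M$ by $\varpi$ does not change the lattice $\mcN^\eps$, so we may assume that $M$ is given by \eqref{eq:M}. Then $\mcL_0$ is generated by $\varphi(e_1)$. The lattice $\varpi M_2$ contains $e_2-\sigma^2(u)e_1$, and $u-\sigma^2(u)$ is a unit. Hence $\varpi\mcL_2=\mcL_0$. It follows that $f$ is integral if and only if $f(M_{-\eps})\subseteq\mcL_0$.

The lattice $M_1$ has the basis $Ve_1,Ve_2$, which settles the case $\eps=-1$. The lattice $M_{-1}$ has the basis $\pi V^{-1}e_1,\ V^{-1}e_2-u^qV^{-1}e_1$. So $\pi\alpha$ and $u\beta-u^q\alpha$ are coordinates on $\mcN^+$. We conclude with the identity
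\[
u\,(v\alpha-v^q\beta)+v^q\,(u\beta-u^q\alpha)=(\pi-\pi^q)\,\alpha.
\]

(3) The two coordinate systems in (2) differ by a matrix of determinant $\pi-\pi^q$. So $\det\mcN^+\cong\pi^{-1}\det\mcN^-$, and we need only treat $\mcN^-$. View its sections as conjugate linear maps $W\to\mcL_0[1/\pi]$. On $U$, its determinant is generated by
\[
\varphi(e_1)\varphi(e_2)\,e_1^*\wedge e_2^*=u\,\varphi(e_1)^2\,e_1^*\wedge e_2^*.
\]
Up to a unit, $e_1^*\wedge e_2^*$ depends only on $\Lambda$. The section $\varphi(e_1)$ generates the line bundle spanned by $\varphi(\Lambda)$, which has degree $1$ on $P_\Lambda$. The factor $u$ lowers the degree by one at each of the $q^2+1$ nodes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equations}]
By Lemma \ref{lem:points}, it remains to compare the ideals in the complete local ring at a point of $\mcZ(y)(\mbF)$. Proposition \ref{prop:scaling} gives $I(\pi^2y)=\pi^2I(y)\subseteq(\pi^2)$. By (G3), $I(\pi^2y)$ is the zero ideal of $s(\pi^2y)=\pi^2s(y)$. So $I(y)$ is the zero ideal of $s(y)$ as a section of $\mcN^\eps$. Now apply Proposition \ref{prop:normal} (2).
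\end{proof}

\begin{rmk}
For $\lambda=3/4$ and $(\alpha,\beta)=(u,1)$, $(u,v)$, $(\pi,v)$, the ideals at the node are $(u,v^q)$, $(\pi-u^{q+1},\pi-v^{q+1})$ and $(\pi,v^{q+1})$. These are the three ideals found by Cartier theory in \cite[\S13.5]{LM}.
\end{rmk}

\section{Intersection Numbers}\label{s:numbers}

\begin{thm}\label{thm:Int}
For regular semi-simple $g\in G_b$,
\[
\Int(g)=\frac{\delta r^+}{2}+\begin{cases}0&\text{if }\lambda=1/4,\\ 2q\,\nu(w)&\text{if }\lambda=3/4.\end{cases}
\]
\end{thm}

By \eqref{eq:w2}, $r/2$ equals $\val\det w$ if $\lambda=1/4$, and $\val\det w+1$ if $\lambda=3/4$. Suppose that $w$ is not integral. Then $\mcZ(y)=\emptyset$ and $\nu(w)=0$. Moreover, either $L$ is split or $\val\det w<0$, so $\delta r^+=0$. We may thus assume that $w$ is integral.

We work on $\Gamma\backslash\mcM_C$. Its dual graph $\Gamma\backslash(\mcB\times\mbZ)$ has no loops, since elements with $\val\det=0$ move vertices by even distances. The components of its special fiber are therefore projective lines with $q^2+1$ nodes each.

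\subsection{Divisor and Embedded Points}
On the chart $U$, put $n=n(\Lambda)$ and $n'=n(\Lambda')$. Define regular functions $\alpha_1,\beta_1$ by
\[
\alpha-v^{q-1}\beta=v^nu^{n'}\alpha_1,\qquad\beta-u^{q-1}\alpha=v^nu^{n'}\beta_1.
\]
As $1-\pi^{q-1}$ is a unit, the two ideals of Theorem \ref{thm:equations} are $v^nu^{n'}J^\eps$, where
\[
J^-=(\alpha_1,\beta_1),\qquad J^+=(v\alpha_1,u\beta_1).
\]
We consider both of them for our fixed $w$. On $P_\Lambda$, the $\sigma$-linear extension of $\pi^{-n}w$ induces a map from the Frobenius twist of $\ell$ to $(\Lambda\otimes\mbF)/\ell$. This is a section $\theta_\Lambda$ of a line bundle of degree $q+1$. On $P_\Lambda\cap U$ it is
\begin{equation}\label{eq:theta}
\theta_\Lambda=\pi^{-n}(\pi c+du-au^q-bu^{q+1})=u^{1+n'-n}\beta_1.
\end{equation}
It is non-zero by the definition of $n$. So $v\nmid\beta_1$, and by symmetry $u\nmid\alpha_1$. Both $J^-$ and $J^+$ contain a power of $\pi$, because $d\alpha-bu\beta=ad-\pi bc\ne0$. Hence they have finite colengths $e^-_\xi$ and $e^+_\xi$ at each closed point $\xi$. Let $e^\pm$ be the sum of the $e^\pm_\xi$ over $\Gamma\backslash\mcM(w)$. Thus $\Gamma\backslash\mcZ(y)$ is a proper scheme. It consists of embedded or isolated points of total length $e^\eps$ and of the divisor
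\[
\Delta=\sum_Pm_P\,P,\qquad m_P=\max(n(P),0).
\]

\begin{lem}
We have
\begin{equation}\label{eq:tor}
\Int(g)=e^\eps+(\det\mcN^\eps-\Delta)\cdot\Delta.
\end{equation}
\end{lem}

\begin{proof}
Locally, $g\mcM_C$ is cut out by a regular sequence $f_1,f_2$. On $\mcM_C$ we have $f_i=tf_i'$, where $t$ is an equation of $\Delta$ and $f_1',f_2'$ are coprime. The Koszul complex of $(tf_1',tf_2')$ has $H_2=0$ and $H_0=\mcO_{\Gamma\backslash\mcZ(y)}$. Its $1$-cycles are generated by $t^{-1}$ times the boundary of $f_1\wedge f_2$. So $H_1=(\det\mathcal C)(\Delta)|_\Delta$ canonically, where $\mathcal C$ is the conormal bundle of $g\mcM_C$. Since $g$ acts trivially on $\Delta$, the bundle $\mathcal C|_\Delta$ is dual to $\mcN^\eps|_\Delta$. Now $\chi(H_0)=\chi(\mcO_\Delta)+e^\eps$, and Riemann--Roch gives $\chi(H_1)=\chi(\mcO_\Delta)+(\Delta-\det\mcN^\eps)\cdot\Delta$.
\end{proof}

\subsection{The Three Contributions}

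\begin{lem}\label{lem:divisor}
We have $(\det\mcN^\eps-\Delta)\cdot\Delta=2\delta\max n$.
\end{lem}

\begin{proof}
Below, $P$ and $P'$ denote the two components through a node. Each component has intersection number zero with the special fiber, and $|m_P-m_{P'}|\le1$. Therefore
\[
-\Delta\cdot\Delta=\sum_{\text{nodes}}(m_P-m_{P'})^2=\sum_{\text{nodes}}|m_P-m_{P'}|.
\]
By Proposition \ref{prop:normal} (3), $\det\mcN^\eps\cdot\Delta=2\sum_Pm_P-\sum_{\text{nodes}}(m_P+m_{P'})$. The total is
\[
2\sum_Pm_P-2\sum_{\text{nodes}}\min(m_P,m_{P'})=2\sum_{k\ge1}\chi(\mcG_k).
\]
Now apply Lemma \ref{lem:euler}.
\end{proof}

\begin{lem}\label{lem:eminus}
We have $e^-+2\delta\max n=\delta\val\det w$.
\end{lem}

\begin{proof}
At a smooth point, the coordinate on the component is not in $\mbF_{q^2}$. So each of $\alpha$ and $\beta$ is zero or a unit times a power of $\pi$, and $(\alpha,\beta)$ is principal. At a node, $\alpha$ is zero or a unit times some $\pi^i$ or $\pi^iu$. Similarly, $\beta$ is zero or a unit times some $\pi^j$ or $\pi^jv$. One of the two divides the other, unless $\val b=\val c<\min(\val a,\val d)$. In that case $e^-_\xi=1$. The last condition says that $w$ inverts the edge. So $e^-$ counts the nodes that come from edges inverted by $w$.

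An isometry that inverts an edge has the midpoint as its only fixed point, and $L^\times$ must then fix this point. If $L$ is split this is impossible, so $e^-=0=\delta$. If $L$ is a field, then $w$ preserves the finite tree $\mcT_0$. So it either fixes a vertex or inverts exactly one edge. By \eqref{eq:n}, in the first case $\val\det w=2\max n$ and $e^-=0$. In the second case $\val\det w=2\max n+1$ and $e^-=\delta$.
\end{proof}

\begin{lem}\label{lem:eplus}
We have $e^+-e^-=2q\,\nu(w)+\delta$.
\end{lem}

\begin{proof}
Local intersection multiplicities on a regular surface are additive, so
\[
e^+_\xi-e^-_\xi=(v\cdot\beta_1)_\xi+(u\cdot\alpha_1)_\xi+(u\cdot v)_\xi.
\]
At a smooth point of $P_\Lambda$, this is $\ord_\xi\theta_\Lambda$ by \eqref{eq:theta}. At the node, \eqref{eq:theta} and its symmetric counterpart give
\[
\ord_\xi\theta_\Lambda=1+n'-n+(v\cdot\beta_1)_\xi,\qquad\ord_\xi\theta_{\Lambda'}=1+n-n'+(u\cdot\alpha_1)_\xi.
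\]
So there $e^+_\xi-e^-_\xi=\ord_\xi\theta_\Lambda+\ord_\xi\theta_{\Lambda'}-1$.

Let $n\ge0$. The points of $P_\Lambda$ outside $\mcM(w)$ are nodes with $n=0$ and $n'=-1$. At such a node $\pi c$ is a unit, so $\theta_\Lambda$ does not vanish. Hence all $q+1$ zeros of $\theta_\Lambda$ lie in $\mcM(w)$. Summing over the vertices and edges of $\mcG_0$ and using Lemma \ref{lem:euler}, we find
\[
e^+-e^-=(q+1)\cdot2\nu(w)-\mu(w)=2q\,\nu(w)+\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Int}]
Insert Lemmas \ref{lem:divisor}, \ref{lem:eminus} and \ref{lem:eplus} in \eqref{eq:tor}. For $\lambda=1/4$ we get $\delta\val\det w=\delta r/2$. For $\lambda=3/4$ we get $\delta(\val\det w+1)+2q\,\nu(w)=\delta r/2+2q\,\nu(w)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\gamma=\left(\begin{smallmatrix}1&1\\x&1\end{smallmatrix}\right)$. Put $x'=x$ if $\lambda=1/4$, and $x'=x/\pi$ if $\lambda=3/4$. By \eqref{eq:w2}, $g=1+z$ matches $\gamma$ if and only if $w$ is a twisted root of $x'$. Every twisted root comes from such a $g$, because $1$ is not an eigenvalue of $x$ and so $1+z$ is invertible.

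If $r$ is odd, there is no matching $g$ by \eqref{eq:norm}. The left side of the theorem vanishes by Proposition \ref{prop:Par} and \eqref{eq:derivative}. If $r$ is even, then by \eqref{eq:derivative} the left side is $\log(q)$ times
\[
\delta r^+\quad\text{if }\lambda=1/4,\qquad\qquad\delta r^++4q\Orb(\gamma,f'_\Par)\quad\text{if }\lambda=3/4.
\]
If a matching $g$ exists, this equals $2\Int(g)$ by Theorem \ref{thm:Int} and Proposition \ref{prop:Par}. If none exists, then $L$ is split by \eqref{eq:norm}, so $\delta=0$. For $\lambda=3/4$ we then also have $\Orb(\gamma,f'_\Par)=0$ by Proposition \ref{prop:Par}.\qed

\end{document}
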